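\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\l}{{\mathcal L}}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}

\title{Optimal bounds on the Ruelle eigenvalue sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For transfer operators with holomorphic data, we show that the product of the first $n$ eigenvalues is largest in modulus for a single linear contraction with constant weight. This removes the polynomial prefactors from the known bounds on the Ruelle eigenvalue sequence, and the resulting bound is optimal. The optimal decay rate is also determined on every strictly hyperconvex domain.
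\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $D\subset\C^d$, holomorphic maps $T_i$ sending $D$ into a compact set $K\subset D$, and summable holomorphic weights $w_i$, the transfer operator $\l f=\sum_i w_i\cdot f\circ T_i$ acts on the space $U(D)$ of continuous functions on $\overline D$ which are holomorphic in $D$. By a theorem of Ruelle \cite{ruelle} this operator is compact, and its eigenvalues $\lambda_n(\l)$ are encoded by a dynamical determinant. Bandtlow and Jenkinson \cite{bj} named $\{\lambda_n(\l)\}_{n=1}^\infty$ the \emph{Ruelle eigenvalue sequence}. When $D$ is a Euclidean ball and $K$ is the concentric ball with $r<1$ times its radius, they proved that
\begin{equation}\label{old}
|\lambda_n(\l)|<\min\left(n^{1/2},\ \frac{\sqrt d}{(1-r^2)^{d/2}}\,n^{(d-1)/(2d)}\right)\frac{W}{r^d}\,r^{\frac{d}{d+1}(d!)^{1/d}n^{1/d}}\,,
\end{equation}
where $W:=\sup_{z\in D}\sum_i|w_i(z)|$. The first entry of the minimum is that of \cite[Thm.~3.2]{bj}, and the second comes from the Hardy space estimate of \cite{bjcmp}. We know of no later improvement of (\ref{old}).

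Such bounds control the error in rigorous computations with the determinant (see e.g.~\cite{bjadv,jp}), so it is natural to ask for the best one. Let $s_n$ be the sum of the $n$ smallest degrees of monomials in $d$ variables. We prove (Theorem \ref{main}) that
\begin{equation}\label{newprod}
|\lambda_1(\l)\cdots\lambda_n(\l)|\le W^n r^{s_n}\quad\text{for all }n\ge1\,,
\end{equation}
with equality for every $n$ when $\l f(z)=Wf(rz)$. Consequently
\begin{equation}\label{new}
|\lambda_n(\l)|\le \frac{W}{r^{d/2}}\,r^{\frac{d}{d+1}(d!)^{1/d}n^{1/d}}\quad\text{for all }n\ge1\,.
\end{equation}
Thus the minimum in (\ref{old}) can be deleted, and $r^{-d}$ replaced by its square root. Both inequalities hold on every bounded domain, once $r$ is measured using holomorphic discs. They also give sharp bounds on the Taylor coefficients of the determinant (Corollary \ref{taylor}), improving the Euler bound of Jenkinson and Pollicott \cite{jp}.

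We then show that (\ref{new}) is optimal (Theorem \ref{optimal}). On the disc and the polydisc, the supremum of $|\lambda_n(\l)|$ for given $W$ and $r$ is asymptotically \emph{equal} to the right-hand side of (\ref{new}). On the ball in $\C^d$ the two agree asymptotically to within a factor $\sqrt{ed}$. In particular the factor $d/(d+1)$ in the exponent, which is absent from the spectrum of $f\mapsto Wf(rz)$, cannot be removed. Finally, for strictly hyperconvex $D$ and non-pluripolar $K$, we express the optimal exponent in terms of the relative capacity of $K$ in $D$, and construct a single operator attaining it (Theorem \ref{capacity}). Earlier lower bounds, due to Fried \cite{fried} and, for circle maps, to Bandtlow and Naud \cite{bnaud}, concern the order $n^{1/d}$ of the exponent rather than the best constant in front of it.

The proofs of (\ref{old}) pass from approximation numbers to eigenvalues by Weyl's inequality, whose Banach space form costs a factor $n^{1/2}$. We keep Weyl's idea \cite{weyl} of using exterior powers, but apply it directly to the determinant $\det(f_l(z_j))$ formed from generalised eigenfunctions. This determinant vanishes to high order, so Schwarz's lemma applies, as in Laurent's method of interpolation determinants in transcendence theory \cite{laurent,waldschmidt}. No constant is lost, because the determinant is only ever compared with itself.

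\section{Determinants of holomorphic functions}

\begin{notation}\label{notation}
Throughout, $D\subset\C^d$ is a bounded domain, $K\subset D$ is compact and non-empty, and $\DD\subset\C$ is the open unit disc. We write $\|f\|_X:=\sup_X|f|$, and give $U(D)$ the norm $\|\cdot\|_D$.

For $\alpha\in\N_0^d$ put $|\alpha|=\alpha_1+\cdots+\alpha_d$. Let $t_1\le t_2\le\cdots$ list the numbers $|\alpha|$, $\alpha\in\N_0^d$, with multiplicity, and set
\[
s_n:=t_1+\cdots+t_n\,.
\]
If $N_k:=\binom{k+d}{d}$ and $N_{-1}:=0$, then $t_l=k$ precisely when $N_{k-1}<l\le N_k$.

For a compact operator $L$ on a Banach space, $\lambda_1(L),\lambda_2(L),\ldots$ are its non-zero eigenvalues, repeated according to algebraic multiplicity, in order of non-increasing modulus, and followed by zeros if they are finite in number. We use three standard facts (see \cite[III.6.7, IV.3.5]{kato}).
\begin{itemize}
\item[(a)] If $\lambda_n(L)\neq0$ then $L$ has an $n$-dimensional invariant subspace on which its eigenvalues are $\lambda_1(L),\ldots,\lambda_n(L)$.
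\item[(b)] If the restriction of $L$, or of its adjoint $L^*$, to a finite-dimensional invariant subspace has $n$ eigenvalues of modulus at least $\rho$, then $|\lambda_n(L)|\ge\rho$.
\item[(c)] $L\mapsto|\lambda_n(L)|$ is continuous in the operator norm.
\end{itemize}
\end{notation}

\begin{defn}
As in \cite{bj}, a \emph{holomorphic map-weight system} on $D$ is a countable family $(T_i,w_i)_{i\in\I}$, where $T_i\in U(D)^d$, $w_i\in U(D)$, $\sum_i\|w_i\|_D<\infty$, and the sets $T_i(D)$ all lie in one compact subset of $D$. We say the system \emph{maps into $K$} if $T_i(D)\subset K$ for all $i$. Its \emph{transfer operator} $\l$ and the constant $W$ are given by
\[
\l f:=\sum_{i\in\I}w_i\cdot f\circ T_i\,,\qquad W:=\sup_{z\in D}\sum_{i\in\I}|w_i(z)|\,.
\]
\end{defn}

The operator $\l:U(D)\to U(D)$ is compact, and its \emph{dynamical determinant} is the entire function $\Delta(z)=\prod_n(1-z\lambda_n(\l))$ (see \cite{ruelle} and \cite[\S4]{bj}). By \cite[Thm.~4.2]{bj}, the eigenvalue sequence is the same on all the ``favourable'' spaces considered there, which include Hardy and Bergman spaces. Our results therefore hold on those spaces too.

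\begin{defn}
Let $0<r<1$. We say that $K$ has \emph{radius at most $r$} in $D$ if there is a point $a\in D$ such that, for every $x\in K$, some holomorphic $\phi:\DD\to D$ satisfies $\phi(0)=a$ and $\phi(r)=x$.
\end{defn}

\begin{example}\label{ballex}
If $D$ is the open unit ball of any norm on $\C^d$, then $r\overline D$ has radius at most $r$ in $D$: take $a=0$ and $\phi(t)=tx/r$. The definition is invariant under biholomorphic maps, so it covers the setting of (\ref{old}), and also the images of $r\overline D$ under automorphisms of $D$.
\end{example}

The following familiar fact (cf.~the discussion of the Lempert function in \cite{jarnickipflug}) shows that some $r$ is always available.

\begin{lemma}
Every compact $K\subset D$ has radius at most $r$ in $D$ for some $r<1$.
\end{lemma}
\begin{proof}
Fix $a\in D$ and let $x\in K$. By the Weierstrass theorem there is a polynomial map $p:\C\to\C^d$ with $p(0)=a$, $p(1)=x$ and $p([0,1])\subset D$. It sends a thin ellipse around $[0,1]$ into a compact subset of $D$. Composing with a Riemann map gives $\phi:\DD\to D$, with relatively compact image, such that $\phi(0)=a$ and $\phi(\rho)=x$ for some $\rho\in(0,1)$. For $y$ near $x$, the map $\phi_y(t)=\phi(t)+t(y-x)/\rho$ takes values in $D$, and sends $0$ to $a$ and $\rho$ to $y$. Cover $K$ by finitely many such neighbourhoods, let $r$ be the largest of the corresponding numbers $\rho$, and use the maps $t\mapsto\phi_y(\rho t/r)$.
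\end{proof}

\begin{defn}
For an $n$-dimensional subspace $E\subset U(D)$ with basis $f_1,\ldots,f_n$, define
\[
F(z_1,\ldots,z_n):=\det\big(f_l(z_j)\big)_{l,j=1}^n\quad(z_j\in\overline D)\,,\qquad
v(E):=\frac{\|F\|_{K^n}}{\|F\|_{D^n}}\,.
\]
Linear independence means that $F\not\equiv0$. A change of basis multiplies $F$ by a non-zero constant, so does not affect $v(E)$.
\end{defn}

Products of eigenvalues are controlled by this ratio:

\begin{lemma}\label{invariant}
Suppose a holomorphic map-weight system maps into $K$, and $\lambda_n(\l)\ne0$. Then there is an $n$-dimensional subspace $E\subset U(D)$ with
\[
|\lambda_1(\l)\cdots\lambda_n(\l)|\le W^n\,v(E)\,.
\]
\end{lemma}
\begin{proof}
Take the invariant subspace $E$ of \ref{notation}(a). The determinant of $\l|_E$ is $\lambda_1(\l)\cdots\lambda_n(\l)$, so for $z_1,\ldots,z_n\in D$,
\begin{align*}
\lambda_1(\l)\cdots\lambda_n(\l)\,F(z_1,\ldots,z_n)&=\det\big((\l f_l)(z_j)\big)_{l,j=1}^n\\
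&=\sum_{i_1,\ldots,i_n\in\I}\ \prod_{j=1}^n w_{i_j}(z_j)\cdot F(T_{i_1}z_1,\ldots,T_{i_n}z_n)\,,
\end{align*}
by linearity in each column. The series converges absolutely, and its modulus is at most $W^n\|F\|_{K^n}$. Now take the supremum over $D^n$ and divide by $\|F\|_{D^n}$.
\end{proof}

The next lemma is a version of the estimate underlying Laurent's method \cite{laurent,waldschmidt}.

\begin{lemma}\label{schwarz}
If $K$ has radius at most $r$ in $D$, then $v(E)\le r^{s_n}$ for every $n$-dimensional subspace $E\subset U(D)$.
\end{lemma}
\begin{proof}
Let $E_k$ consist of those $f\in E$ whose derivatives of order less than $k$ all vanish at $a$. Its codimension in $E$ is at most $N_{k-1}$. Since $N_{t_l-1}<l$, we have $\dim E_{t_l}\ge n-l+1$ for $1\le l\le n$. We can therefore choose $f_n,f_{n-1},\ldots,f_1$, in that order, to form a basis of $E$ with $f_l\in E_{t_l}$.

Given $x_1,\ldots,x_n\in K$, take holomorphic $\phi_j:\DD\to D$ with $\phi_j(0)=a$ and $\phi_j(r)=x_j$, and put
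\[
h(t):=F(\phi_1(t),\ldots,\phi_n(t))=\det\big(f_l(\phi_j(t))\big)_{l,j=1}^n\,.
\]
Each entry in row $l$ is $O(t^{t_l})$ as $t\to0$, so $h$ vanishes at $0$ to order at least $s_n$. Moreover $|h|\le\|F\|_{D^n}$ on $\DD$. Schwarz's lemma gives $|F(x_1,\ldots,x_n)|=|h(r)|\le r^{s_n}\|F\|_{D^n}$.
\end{proof}

\section{Eigenvalue bounds}

We first estimate $s_n$, keeping the second term in its asymptotic expansion.

\begin{lemma}\label{sn}
For all $n\ge1$,
\[
\frac{s_n}{n}\ge\frac{d}{d+1}(d!)^{1/d}n^{1/d}-\frac d2\,,
\]
and the difference between the two sides is $O(n^{-1/d})$.
\end{lemma}
\begin{proof}
Put $g(x)=\frac{d}{d+1}(d!)^{1/d}x^{1+1/d}-\frac d2x$. For $k\ge0$,
\begin{equation}\label{nodes}
s_{N_k}=\sum_{j=0}^k j\binom{j+d-1}{d-1}=d\binom{k+d}{d+1}=\frac{d}{d+1}\,kN_k\,.
\end{equation}
The number $(d!\,N_k)^{1/d}$ is the geometric mean of $k+1,\ldots,k+d$. It is thus at most $k+\frac{d+1}{2}$, and differs from this value by $O(1/k)$. Hence $0\le s_{N_k}-g(N_k)=O(k^{d-1})$.

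On the integers in $[N_{k-1},N_k]$ the function $n\mapsto s_n$ is affine, while $g$ is convex. So $s_n\ge g(n)$ for all $n\ge1$. This interval has length $O(k^{d-1})$, and on it $g''=O(k^{1-d})$, so $g$ differs from its chord by $O(k^{d-1})$. Therefore $s_n-g(n)=O(n^{1-1/d})$.
\end{proof}

\begin{theorem}\label{main}
Suppose a holomorphic map-weight system on a bounded domain $D\subset\C^d$ maps into a compact set of radius at most $r$ in $D$. Then for all $n\ge1$,
\begin{equation}\label{mainprod}
\prod_{l=1}^n|\lambda_l(\l)|\le W^n r^{s_n}\,,
\end{equation}
and
\begin{equation}\label{mainsingle}
|\lambda_n(\l)|\le W r^{s_n/n}\le\frac{W}{r^{d/2}}\,r^{\frac{d}{d+1}(d!)^{1/d}n^{1/d}}\,.
\end{equation}
In particular, if $d=1$ then $|\lambda_n(\l)|\le Wr^{(n-1)/2}$.

If $D$ is the unit ball of a norm and $\l f(z)=Wf(rz)$, then (\ref{mainprod}) is an equality for every $n$.
\end{theorem}
\begin{proof}
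If $\lambda_n(\l)=0$ then (\ref{mainprod}) is trivial, and otherwise it follows from Lemmas \ref{invariant} and \ref{schwarz}. Since $|\lambda_n(\l)|^n\le\prod_{l=1}^n|\lambda_l(\l)|$, Lemma \ref{sn} gives (\ref{mainsingle}). If $\l f(z)=Wf(rz)$ then $z^\alpha$ is an eigenfunction with eigenvalue $Wr^{|\alpha|}$. Thus $|\lambda_l(\l)|\ge Wr^{t_l}$ for all $l$, which forces equality in (\ref{mainprod}).
\end{proof}

Because (\ref{mainprod}) contains no constant, the linear contraction is extremal for other spectral quantities as well:

\begin{cor}\label{taylor}
Under the hypotheses of Theorem \ref{main},
\[
\sum_{n=1}^\infty|\lambda_n(\l)|^p\le\frac{W^p}{(1-r^p)^d}\quad\text{for all }p>0\,.
\]
If $\Delta(z)=1+\sum_{n\ge1}c_nz^n$, then $|c_n|$ is at most the coefficient of $z^n$ in $\prod_{\alpha\in\N_0^d}(1+Wr^{|\alpha|}z)$. For $d=1$ this reads
\begin{equation}\label{euler}
|c_n|\le\frac{W^n\,r^{n(n-1)/2}}{(1-r)(1-r^2)\cdots(1-r^n)}\,.
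\end{equation}
All these bounds are attained by $\l f(z)=Wf(rz)$.
\end{cor}
\begin{proof}
Suppose $\lambda_N(\l)\neq0$, and put $x_l=\log|\lambda_l(\l)|$ and $y_l=\log(Wr^{t_l})$ for $l\le N$. Both sequences are non-increasing, and by (\ref{mainprod}) each partial sum of $x$ is at most the corresponding partial sum of $y$. It follows that $\Phi(x)\le\Phi(y)$ whenever $\Phi:\mathbb R^N\to\mathbb R$ is convex, symmetric and non-decreasing in each variable (see \cite[Ch.~3]{moa}). Apply this to
\[
\Phi(x)=\sum_le^{px_l}\quad\text{and}\quad\Phi(x)=\sum_{l_1<\cdots<l_n}e^{x_{l_1}+\cdots+x_{l_n}}\,,
\]
and let $N$ increase to the number of non-zero eigenvalues. As $(-1)^nc_n$ is the $n$-th elementary symmetric function of the eigenvalues, both bounds follow. Euler's expansion of $\prod_{k\ge0}(1+r^kz)$ gives (\ref{euler}). The last assertion holds because that operator has eigenvalue sequence $\{Wr^{t_l}\}$.
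\end{proof}

\begin{remark}
For $d=1$, the bounds of \cite{bj,bjcmp} are those of Theorem \ref{main} multiplied by $n^{1/2}$ and $(1-r^2)^{-1/2}$ respectively. The Euler bound of \cite[Prop.~2]{jp}, stated there for continued fraction systems, is (\ref{euler}) with $W$ replaced by the larger constant $(1-r^2)^{-1/2}\sum_i\|w_i\|_D$. So (\ref{euler}) gains a factor exponential in $n$.
\end{remark}

\section{Optimality of the eigenvalue bounds}

Although (\ref{mainprod}) is sharp, the operator attaining it has $\lambda_n(\l)=Wr^{t_n}$, which for large $n$ is far smaller than (\ref{mainsingle}) allows. To approach (\ref{mainsingle}) we need the first $n$ eigenvalues to have equal modulus. As in the classical examples of equality in Weyl's inequality (cf.~\cite{horn}), this will be arranged using a weighted cyclic permutation.

\begin{defn}
Let $\Lambda_n(K,D)$ be the supremum of $|\lambda_n(\l)|$ over all holomorphic map-weight systems on $D$ which map into $K$ and have $W\le1$.
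\end{defn}

\begin{theorem}\label{optimal}
Let $D$ be the unit polydisc or the Euclidean unit ball in $\C^d$. Set $\kappa=1$ for the polydisc, $\kappa=(ed)^{-1/2}$ for the ball with $d\ge2$, and $q_n=\binom{t_n+d-1}{d-1}$. Then for all $0<r<1$ and $n\ge1$,
\begin{equation}\label{twosided}
\kappa\,(en)^{-q_n/n}\,r^{s_n/n}\le\Lambda_n(r\overline D,D)\le r^{s_n/n}\,.
\end{equation}
The lower bound holds even if the supremum is restricted to finite systems of invertible affine contractions with polynomial weights. In particular, the ratio
\[
\Lambda_n(r\overline D,D)\Big/\left(r^{-d/2}\,r^{\frac{d}{d+1}(d!)^{1/d}n^{1/d}}\right)
\]
is at most $1$, and its lower limit as $n\to\infty$ is at least $\kappa$. For the disc and the polydisc it tends to $1$.
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{main}. Since $q_n=O(n^{1-1/d})$, the assertions about the ratio follow from (\ref{twosided}) and Lemma \ref{sn}. It remains to prove the lower bound.

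Let $k=t_n$. Choose a set $S\subset\N_0^d$ of $n$ multi-indices containing all $\alpha$ with $|\alpha|<k$ and none with $|\alpha|>k$, so that $\sum_{\alpha\in S}|\alpha|=s_n$. Write $e_1=(1,0,\ldots,0)$. If $\alpha\in S$ and $\alpha_1\ge1$, then $\alpha-e_1\in S$. Hence $S$ is a disjoint union of strings
\[
\alpha^{(j)},\ \alpha^{(j)}+e_1,\ \ldots,\ \alpha^{(j)}+h_je_1=:\beta^{(j)}\qquad(j\in\mathbb Z/q\mathbb Z)\,,
\]
where $\alpha^{(j)}$ has first coordinate $0$, and $\beta^{(j)}+e_1\notin S$. Here $q\le\min(q_n,n)$ and $\sum_jh_j=n-q$. If $d\ge2$, then (\ref{nodes}) in dimension $d-1$ gives
\begin{equation}\label{starts}
\sum_j|\alpha^{(j)}|\le(d-1)\binom{k+d-1}{d}=(d-1)N_{k-1}\le(d-1)n\,.
\end{equation}

Put $\nu(\alpha)=\|z^\alpha\|_D$. We claim that
\begin{equation}\label{kappa}
\prod_j\frac{\nu(\beta^{(j)})}{\nu(\alpha^{(j)})}\ge\kappa^n\,.
\end{equation}
On the polydisc $\nu\equiv1$, and this is clear. On the ball, $|z^{\alpha^{(j)}}|$ attains its maximum at a point $\xi\in\overline D$ with $\xi_1=0$. Evaluating $z^{\beta^{(j)}}$ at $d^{-1/2}e_1+(1-1/d)^{1/2}\xi\in\overline D$ shows that
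\[
\nu(\beta^{(j)})\ge d^{-h_j/2}(1-1/d)^{|\alpha^{(j)}|/2}\,\nu(\alpha^{(j)})\,.
\]
Now (\ref{kappa}) follows from (\ref{starts}), since $(1-1/d)^{d-1}\ge e^{-1}$.

Let $\hat f(\alpha)$ denote the coefficient of $z^\alpha$ in the Taylor series of $f$ at $0$. Choose $\zeta_j\in\overline D$ with $\zeta_j^{\beta^{(j)}}=\nu(\beta^{(j)})$, and define
\[
\ell_j(f):=\int_{\mathbb T^d}\omega^{-\beta^{(j)}}f(r\omega\zeta_j)\,d\omega=r^{|\beta^{(j)}|}\,\nu(\beta^{(j)})\,\hat f(\beta^{(j)})\,,
\]
where $d\omega$ is normalised Haar measure on the torus and $\omega\zeta_j$ is the coordinatewise product. Consider the compact operator on $U(D)$ given by
\[
Lf(z):=\Big(1-\frac qn\Big)z_1f(rz)+\frac1n\sum_j\ell_j(f)\,\frac{z^{\alpha^{(j+1)}}}{\nu(\alpha^{(j+1)})}\,.
\]
It preserves the closed subspace $Z=\{f:\hat f(\alpha)=0\text{ for all }\alpha\in S\}$. The monomials $z^\alpha$, $\alpha\in S$, form a basis of $U(D)/Z$, and modulo $Z$,
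\[
Lz^\alpha=\Big(1-\frac qn\Big)r^{|\alpha|}z^{\alpha+e_1}\ \text{ if }\alpha+e_1\in S\,,\qquad
Lz^{\beta^{(j)}}=\frac{r^{|\beta^{(j)}|}}{n}\,\frac{\nu(\beta^{(j)})}{\nu(\alpha^{(j+1)})}\,z^{\alpha^{(j+1)}}\,.
\]
So $L$ induces a weighted cyclic permutation of these $n$ basis vectors. Its characteristic polynomial is $\lambda^n-P$, where (with $0^0=1$)
\[
P=\Big(1-\frac qn\Big)^{n-q}n^{-q}\,r^{s_n}\prod_j\frac{\nu(\beta^{(j)})}{\nu(\alpha^{(j)})}\ge(en)^{-q}\,r^{s_n}\kappa^n\,.
\]
Applying \ref{notation}(b) to $L^*$ on the annihilator of $Z$ gives $|\lambda_n(L)|\ge P^{1/n}$, which is at least the left-hand side of (\ref{twosided}).

Finally, for $p\in\N$ and $0<\eta<1$, replace $\ell_j(f)$ in the definition of $Lf(z)$ by
\[
p^{-d}\sum_{\omega}\omega^{-\beta^{(j)}}f\big((1-\eta)r\omega\zeta_j+\eta rz\big)\,,
\]
where $\omega$ runs over the $d$-tuples of $p$-th roots of unity. The result is the transfer operator of a finite system with polynomial weights and $W\le(1-q/n)+q/n=1$. Its maps are invertible affine contractions, and they send $D$ into $rD$ by convexity. The unit ball of $U(D)$ is equicontinuous on $r\overline D$, so these operators converge to $L$ in norm as $p\to\infty$ and $\eta\to0$. The lower bound follows from \ref{notation}(c).
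\end{proof}

\begin{example}
For $d=1$ the operator in the above proof is
\[
Lf(z)=\Big(1-\frac1n\Big)zf(rz)+\frac{r^{n-1}}{n}\,\hat f(n-1)\,,
\]
and (\ref{twosided}) becomes $(en)^{-1/n}\,r^{(n-1)/2}\le\Lambda_n(r\overline\DD,\DD)\le r^{(n-1)/2}$.
\end{example}

\section{Optimal decay rates on general domains}

For a general pair $(K,D)$, the radius of $K$ need not capture the best exponent. We now show that $\Lambda_n(K,D)$ is always determined, to within a factor $n$, by Kolmogorov widths.

\begin{defn}
For a closed subspace $Z\subset U(D)$ and $m,n\ge1$, set
\[
\delta_m(Z):=\inf_{\dim Y<m}\ \sup_{f\in Z,\ \|f\|_D\le1}\ \inf_{g\in Y}\|f-g\|_K\,,\qquad
G_n(Z):=\prod_{m=1}^n\delta_m(Z)^{1/n}\,,
\]
where $Y$ runs over subspaces of the space $C(K)$ of continuous functions on $K$. When $Z=U(D)$ we write simply $\delta_m$ and $G_n$.
\end{defn}

The next two proofs use standard devices for comparing widths with determinants, namely greedy selection and Auerbach bases (cf.~\cite{pietsch}).

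\begin{lemma}\label{block}
Suppose $G_n(Z)>0$ and $0<\theta<1$. There exist $x_1,\ldots,x_n\in K$ and $g_1,\ldots,g_n\in Z$, with $\sum_l|g_l|\le1$ on $D$, such that every eigenvalue of the matrix $(g_l(x_j))_{l,j=1}^n$ has modulus at least $\theta G_n(Z)/n$.
\end{lemma}
\begin{proof}
We choose $f_m\in Z$ and $x_m\in K$ inductively, writing $M_m=(f_l(x_j))_{l,j=1}^m$ and $\det M_0=1$. Suppose $M_{m-1}$ is invertible. Take $f_m$ with $\|f_m\|_D\le1$ whose distance in $C(K)$ from the span of $f_1,\ldots,f_{m-1}$ exceeds $\theta\delta_m(Z)$. Let $h$ be the element of this span which agrees with $f_m$ at $x_1,\ldots,x_{m-1}$, and take $x_m$ with $|(f_m-h)(x_m)|>\theta\delta_m(Z)$. Row operations give $\det M_m=(f_m-h)(x_m)\det M_{m-1}$. Thus $M:=M_n$ satisfies $|\det M|^{1/n}\ge\theta G_n(Z)$.

Let $M=P\Sigma Q$ be a singular value decomposition, with $P,Q$ unitary and $\Sigma$ diagonal. Let $\Gamma$ be the permutation matrix of an $n$-cycle, and put $R=Q^*\Gamma P^*$. Then $R$ is unitary, and $RM=Q^*\Gamma\Sigma Q$ has characteristic polynomial $\lambda^n-|\det M|$. Define $g_l=n^{-1}\sum_mR_{lm}f_m$. Then $(g_l(x_j))=RM/n$ has the required eigenvalues, and on $D$,
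\[
\sum_l|g_l|\le\Big(n\sum_l|g_l|^2\Big)^{1/2}=\Big(\frac1n\sum_m|f_m|^2\Big)^{1/2}\le1\,.\qedhere
\]
\end{proof}

\begin{prop}\label{widths}
For every bounded domain $D$, compact $K\subset D$ and $n\ge1$,
\[
n^{-1}G_n\le\Lambda_n(K,D)\le n\,G_n\,.
\]
\end{prop}
\begin{proof}
For the lower bound we may assume $G_n>0$. Apply Lemma \ref{block} with $Z=U(D)$. The constant maps $T_j\equiv x_j$ and the weights $g_j$ form a system with $W\le1$, and $\l g_l=\sum_jg_l(x_j)g_j$. The $g_l$ are linearly independent because $(g_l(x_j))$ is invertible. So $|\lambda_n(\l)|\ge\theta G_n/n$ by \ref{notation}(b), and we let $\theta\to1$.

For the upper bound, by Lemma \ref{invariant} it suffices to prove $v(E)\le(nG_n)^n$ for every $n$-dimensional $E\subset U(D)$. Let $(y_1,\ldots,y_n)$ maximise $|F|$ on $\overline D^n$, and take the basis of $E$ for which $(f_l(y_j))$ is the identity matrix. Then $\|F\|_{D^n}=1$, and $\|f_l\|_D\le1$ by Cramer's rule. Let $x_1,\ldots,x_n\in K$ and $\delta>\delta_m$. Each $f_l$ lies within $\delta$, in $C(K)$, of a fixed subspace of dimension less than $m$. Hence $(f_l(x_j))$ is entrywise within $\delta$ of a matrix of rank less than $m$. Its $m$-th singular value is therefore at most $n\delta_m$, and multiplying over $m$ gives $|F(x_1,\ldots,x_n)|\le(nG_n)^n$.
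\end{proof}

The asymptotics of the widths are known from pluripotential theory. The domain $D$ is \emph{strictly hyperconvex} if $D=\{\varrho<0\}$ for a continuous plurisubharmonic exhaustion function $\varrho:\Omega\to(-\infty,1)$ of some bounded domain $\Omega$; every strictly pseudoconvex domain is of this kind. With $dd^c=2i\partial\bar\partial$, the \emph{relative capacity} of $K$ in $D$ is
\[
C(K,D):=\sup\Big\{\int_K(dd^cu)^d\ :\ u:D\to(-1,0)\text{ plurisubharmonic}\Big\}\,.
\]
It is positive and finite if $K$ is non-pluripolar, and in that case we put
\[
\gamma(K,D):=2\pi\left(\frac{d!}{C(K,D)}\right)^{1/d}.
\]
Let $\delta^\infty_m(K,D)$ be defined like $\delta_m$, but with all bounded holomorphic functions on $D$ in place of $U(D)$. Bandtlow and Nivoche \cite[Thm.~1.1]{bniv}, extending work of Zakharyuta and Nivoche (see \cite{nivoche}), proved that
\begin{equation}\label{kolmogorov}
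\lim_{m\to\infty}m^{-1/d}\log\delta^\infty_m(K,D)=-\gamma(K,D)
\end{equation}
whenever $D$ is strictly hyperconvex and $K$ is non-pluripolar. We need the same statement for $U(D)$.

\begin{lemma}\label{udwidths}
If $D$ is strictly hyperconvex and $K$ is non-pluripolar, then $m^{-1/d}\log\delta_m\to-\gamma(K,D)$.
\end{lemma}
\begin{proof}
For $0<\eps<1$ let $D_\eps$ be the component of $\{\varrho<\eps\}$ containing $\overline D$. Let $\tilde\varrho$ equal $\varrho$ on $D_\eps$ and $\max(\varrho,\eps)$ elsewhere in $\Omega$. This function is continuous. It is also plurisubharmonic, since $\tilde\varrho\ge\varrho$ with equality on $\partial D_\eps$. The function $(\tilde\varrho-\eps)/(1-\eps)$ then shows that $D_\eps$ is strictly hyperconvex. As
\[
\delta_m^\infty(K,D_\eps)\le\delta_m\le\delta_m^\infty(K,D)\,,
\]
it is enough, by (\ref{kolmogorov}), to show that $\liminf_{\eps\to0}C(K,D_\eps)\ge C(K,D)$.

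Fix $A>0$ with $A\varrho<-2$ on $K$. Given a plurisubharmonic $u:D\to(-1,0)$, let $\tilde u=\max(u-\eps,A\varrho)$ on $D$ and $\tilde u=A\varrho$ on $D_\eps\setminus D$. Since $\tilde u=A\varrho$ near $\partial D$, this function is plurisubharmonic on $D_\eps$. It equals $u-\eps$ near $K$, and takes values in $(-1-\eps,A\eps)$. Rescaling it to take values in $(-1,0)$ gives $C(K,D_\eps)\ge(1+\eps+A\eps)^{-d}\,C(K,D)$.
\end{proof}

\begin{theorem}\label{capacity}
Let $D$ be strictly hyperconvex and let $K\subset D$ be compact and non-pluripolar. Then
\begin{equation}\label{caplimit}
\lim_{n\to\infty}\frac{\log\Lambda_n(K,D)}{n^{1/d}}=-\frac{d}{d+1}\,\gamma(K,D)\,.
\end{equation}
Moreover, there is a single holomorphic map-weight system on $D$, mapping into $K$, for which
\begin{equation}\label{attained}
\limsup_{n\to\infty}\frac{\log|\lambda_n(\l)|}{n^{1/d}}=-\frac{d}{d+1}\,\gamma(K,D)\,.
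\end{equation}
\end{theorem}
\begin{proof}
Write $b=\frac{d}{d+1}\gamma(K,D)$. Since $\sum_{m\le n}m^{1/d}\sim\frac{d}{d+1}n^{1+1/d}$, Lemma \ref{udwidths} gives $n^{-1/d}\log G_n\to-b$. So (\ref{caplimit}) follows from Proposition \ref{widths}.

Let $X\subset K$ be a set of $p$ points, and let $Z_X$ consist of the functions in $U(D)$ which vanish on $X$. Choose a bounded projection $\Pi$ of rank $p$ with kernel $Z_X$. Writing $f=\Pi f+(I-\Pi)f$ shows that $\delta_{m+p}\le\|I-\Pi\|\,\delta_m(Z_X)$. Hence
\begin{equation}\label{vanishing}
\liminf_{n\to\infty}n^{-1/d}\log G_n(Z_X)\ge-b\,.
\end{equation}

We inductively choose integers $n_1<n_2<\cdots$ and finite sets $X_1,X_2,\ldots\subset K$. At stage $k$, put $X=X_1\cup\cdots\cup X_{k-1}$. By (\ref{vanishing}) we can take $n_k$ so large that, with $\eps_k:=2^{-k}/n_k$,
\[
\eps_k\,\frac{G_{n_k}(Z_X)}{2n_k}\ge\rho_k:=\exp\big(-(b+1/k)\,n_k^{1/d}\big)\,.
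\]
Lemma \ref{block}, with $\theta=1/2$, provides points $x_{k,j}\in K$ and functions $g_{k,j}\in Z_X$, for $1\le j\le n_k$. All $n_k$ eigenvalues of the matrix $B_k:=\eps_k(g_{k,l}(x_{k,j}))_{l,j}$ have modulus at least $\rho_k$. Let $X_k=\{x_{k,1},\ldots,x_{k,n_k}\}$. Because $B_k$ is invertible, these points are distinct and lie outside $X$.

Now define
\[
\l f:=\sum_{k=1}^\infty\sum_{j=1}^{n_k}\eps_k\,g_{k,j}\cdot f(x_{k,j})\,.
\]
The norms of the weights sum to at most $\sum_k\eps_kn_k=1$. So $\l$ is the transfer operator of a system which maps into $K$ and has $W\le1$. The evaluation functionals at the points of $X_1\cup\cdots\cup X_k$ are linearly independent. Since $g_{k',j}$ vanishes on $X_k$ whenever $k'>k$, their span is invariant under $\l^*$, which acts on it by a block triangular matrix with diagonal blocks $B_1,\ldots,B_k$. Therefore $|\lambda_{n_k}(\l)|\ge\rho_k$ for every $k$, by \ref{notation}(b). Together with (\ref{caplimit}) this proves (\ref{attained}).
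\end{proof}

\begin{remark}
The upper estimate in (\ref{caplimit}) can also be obtained by combining (\ref{kolmogorov}) with Weyl's inequality, and the same capacity appears in the study of approximation numbers of composition operators \cite{lqr}. What Theorem \ref{capacity} adds is the matching lower estimate. It shows that no bound of the form $|\lambda_n(\l)|\le A\exp(-an^{1/d})$, such as that of \cite{bjadv}, can hold for all systems mapping into $K$ with $a>\frac{d}{d+1}\gamma(K,D)$, even if $A$ is allowed to depend on the system.
\end{remark}

\begin{remark}
If $D$ is the Euclidean unit ball, comparison of Theorems \ref{optimal} and \ref{capacity} gives $\gamma(r\overline D,D)=(d!)^{1/d}\log(1/r)$. The exponent in (\ref{old}) and (\ref{new}) is therefore attained, along a subsequence, by one fixed operator.\footnote{The inequalities defining the points $x_m$ in Lemma \ref{block} are strict, so these points can be taken in the open ball $rD$.} Two finer questions are not settled here. For the ball with $d\ge2$, we do not know whether the constant $\kappa$ in Theorem \ref{optimal} can be replaced by $1$. Also, the system in (\ref{attained}) has infinitely many branches, all constant, while the finite systems of Theorem \ref{optimal} depend on $n$. We do not know whether one fixed finite system can satisfy (\ref{attained}).
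\end{remark}

\end{document}
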